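\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
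\newcommand{\vy}{\mathbf y}
\newcommand{\vP}{\mathbf P}
\newcommand{\GHZ}{\mathrm{GHZ}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Si}{Si}

\begin{document}

\title{Asymptotic morphisms and multipartite embezzlement\\ in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two observers in complementary wedges can embezzle any entangled state from the vacuum of a quantum field. Van Luijk, Stottmeister and Wilming asked whether, in more than two spacetime dimensions, three or more observers can do the same. We show that they cannot. For every translation covariant local net with positive energy, and observers in bounded convex regions, in convex regions meeting at a point, or in arbitrary sectors, the error in extracting a GHZ state from the vacuum is bounded below by a constant that depends only on the geometry. Under a compactness condition, no vector at all is embezzling for bounded convex regions. For the vacuum of free Fermi fields the result holds for arbitrary regions, and for that of the massive free scalar field it holds for all polyhedral ones. We also show that in these situations the vacuum does not violate Mermin's inequality maximally.
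\end{abstract}

\section{Introduction}

The vacuum of a relativistic quantum field is entangled across every boundary and at every scale. The algebraic approach to Quantum Field Theory (QFT)~\cite{Ha}, which assigns a von Neumann algebra to each spacetime region, makes it possible to ask what observers confined to given regions can do with this entanglement.

For two observers the answer is as strong as it could be. Summers and Werner proved that Bell's inequalities are violated maximally across complementary wedges~\cite{SW}. Later van Dam and Hayden discovered \emph{embezzlement}: from a suitable resource state one can obtain any prescribed entangled state by local unitaries, without communication, while changing the resource very little~\cite{DH}. Van Luijk, Stottmeister, Werner and Wilming showed that, given wedge duality, the vacuum is such a resource with arbitrarily small error~\cite{LSWW}. The reason is that wedge algebras are factors of type III$_1$. Critical free fermion chains behave in the same way~\cite{LSW1}.

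Less is known for three or more observers. Leung, Toner and Watrous found multipartite embezzling families~\cite{LTW}, and van Luijk, Stottmeister and Wilming used them to build systems of $N$ commuting type III$_1$ factors in which every state embezzles every $N$-partite state~\cite{LSW2}. So the type of the algebras is no obstacle. They asked whether vacua of relativistic quantum fields in more than two spacetime dimensions are multipartite embezzling states. In these dimensions several regions can meet at a point, as the slices of a disc do, and can share entanglement at all scales there. We are not aware of an earlier answer in any model.

In this paper we show that the answer is negative. For convex regions and for sectors the proof uses only locality, translation covariance and the spectrum condition.

\medskip

We phrase the problem in the language of Conti and Morsella~\cite{CM}. In order to describe the sectors of the scaling limit~\cite{BV} of a net, they modified the asymptotic morphisms of Connes and Higson~\cite{CH} by testing all asymptotic relations on the vacuum vector instead of in norm. Two such families which are \emph{asymptotically equal} on the vacuum then describe one and the same morphism into the limit theory. In Section~\ref{sec:asymp} we observe that embezzling a Greenberger--Horne--Zeilinger (GHZ) state produces exactly this structure. Each party obtains an asymptotic morphism with values in its own algebra, and all of them are asymptotically equal. The limit morphism is therefore localized in all the regions at once, and the problem becomes that of showing that it is trivial.

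Section~\ref{sec:gap} gives a criterion for this, with explicit bounds for GHZ extraction and for Mermin's inequality. Section~\ref{sec:boundary} verifies the criterion in QFT. The main estimate says that an observable which is almost shared across a hyperplane must create excitations that travel along the normal at almost the speed of light. This is possible for one hyperplane, in agreement with~\cite{LSWW}, but not for two that cross. In Section~\ref{sec:states} we use the estimate at short distances only, and exclude all vectors in the case of bounded regions. In Section~\ref{sec:free} we treat free fields by a different argument, which needs no convexity and, for fermions, no assumption on the regions at all. The last section lists the cases that we do not settle.

Some ingredients have well known relatives. The criterion of Section~\ref{sec:gap} is a tripartite version of the maximal correlation obstruction to extracting common randomness~\cite{Wi}. That suitable bounded functions of the momentum respect localization in a half-line was exploited by Longo and Witten~\cite{LW}. The argument for a mass gap in Theorem~\ref{thm:main}(iii) is of the kind used to prove cluster theorems~\cite{Fr}.

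\section{Asymptotic morphisms from embezzling protocols}\label{sec:asymp}

We consider an isotonous, local net $O\mapsto\cA(O)$ of von Neumann algebras on a Hilbert space $\cH\neq\bC$, indexed by the open subsets of $d$-dimensional Minkowski space, $d\geq2$. It is covariant under $\alpha_{(t,\va)}=\operatorname{Ad}U(t,\va)$, where
\[
U(t,\va)=e^{\ii(tH-\va\cdot\vP)},\qquad H\geq|\vP|.
\]
The vacuum $\Omega$ is the only invariant unit vector up to a phase, so $\ker H=\bC\Omega$. It is cyclic for the union of the algebras of bounded regions, and $\omega$ is its vector state. For an open set $B\subset\bR^{d-1}$ we write $\cA(B)$ for the algebra of the region $\{(t,\vx):|t|<\dist(\vx,\bR^{d-1}\setminus B)\}$. By locality, the algebras of disjoint sets commute, and
\begin{equation}\label{eq:loc}
[\cA(B_1),\alpha_{(t,\va)}(\cA(B_2))]=0\qquad\text{if }|t|<\dist(B_1,B_2+\va).
\end{equation}

A \emph{system} consists of $N\geq2$ mutually commuting von Neumann algebras $\cM_1,\dots,\cM_N$ on $\cH$, one for each party. The main example is $\cM_i=\cA(B_i)$, with nonempty, pairwise disjoint open sets $B_i$. We do not assume that the $\cM_i$ generate $B(\cH)$. The negative results below pass to subalgebras.

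Let $e_0,\dots,e_{n-1}$ be the standard basis of $\bC^n$. Party $i$ is given the $i$-th factor of $(\bC^n)^{\otimes N}$.

\begin{Definition}[cf.~\cite{LSW2}]
Let $\Psi\in\cH$ and $\psi\in(\bC^n)^{\otimes N}$ be unit vectors. We say that $\psi$ can be \emph{extracted from $\Psi$ with error $\eps$} if there are unitaries $u_i\in\cM_i\otimes M_n(\bC)$ and a unit vector $\Xi\in\cH$ such that
\begin{equation}\label{eq:extract}
\|u_1\cdots u_N(\Psi\otimes e_0^{\otimes N})-\Xi\otimes\psi\|\leq\eps .
\end{equation}
The vector $\Psi$ is \emph{embezzling} if this is possible with $\Xi=\Psi$ for all $n$, all $\psi$ and all $\eps>0$.
\end{Definition}

We will only need the targets $\GHZ_n:=n^{-1/2}\sum_r e_r^{\otimes N}$, and we will never use the requirement $\Xi=\Psi$.

The following notions are those of~\cite[Sec.~5]{CM}, with an arbitrary domain and reference vector. In our case linearity and compatibility with the adjoint hold exactly.

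\begin{Definition}
Let $\fC$ be a unital C$^*$-algebra and $\cM\subset B(\cH)$ a von Neumann algebra. An \emph{asymptotic morphism} relative to $\Psi$ is a family of unital completely positive maps $\rho_\lambda:\fC\to\cM$, $\lambda>0$, such that
\[
\lim_{\lambda\to0}\|[\rho_\lambda(fg)-\rho_\lambda(f)\rho_\lambda(g)]\Psi\|=0,\qquad f,g\in\fC .
\]
Two families $(\rho_\lambda)$, $(\sigma_\lambda)$ are \emph{asymptotically equal} if $[\rho_\lambda(f)-\sigma_\lambda(f)]\Psi\to0$ for all $f$. We call $(\rho_\lambda)$ \emph{trivial} if it is asymptotically equal to the family $f\mapsto\langle\Psi,\rho_\lambda(f)\Psi\rangle1$.
\end{Definition}

As in~\cite{CM}, such families become exact in the limit. Take a weak$^*$ limit point, as $\lambda\to0$, of the states $\langle\Psi,A_\lambda\Psi\rangle$ on the bounded functions $\lambda\mapsto A_\lambda\in B(\cH)$. In its GNS space, the functions $\lambda\mapsto\rho_\lambda(f)$ act as a representation of $\fC$ on the subspace that they generate from the GNS vector. Asymptotically equal families give the same subspace and the same representation.

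We identify the C$^*$-algebra $\bC^n$ with the diagonal matrices and denote its uniform state by $\tau$.

\begin{Proposition}\label{prop:asymp}
Suppose that $\GHZ_n$ can be extracted from $\Psi$ with arbitrarily small error. Then there are pairwise asymptotically equal asymptotic morphisms $\rho_{i,\lambda}:\bC^n\to\cM_i$ relative to $\Psi$ such that
\begin{equation}\label{eq:gram}
\lim_{\lambda\to0}\langle\rho_{i,\lambda}(f)\Psi,\rho_{i,\lambda}(g)\Psi\rangle=\tau(\bar fg).
\end{equation}
In particular they are not trivial if $n\geq2$.
\end{Proposition}

\begin{proof}
Let $u=u_1\cdots u_N$ satisfy~\eqref{eq:extract} for $\psi=\GHZ_n$. Put $V\xi=\xi\otimes e_0^{\otimes N}$, and let $f^{(i)}$ be $f$ acting on the $i$-th factor. Define
\[
\pi_i(f):=u^*f^{(i)}u=u_i^*f^{(i)}u_i,\qquad \rho_i(f):=V^*\pi_i(f)V\in\cM_i .
\]
Since $f^{(i)}\GHZ_n=f^{(j)}\GHZ_n$, we have, for $\|f\|\leq1$,
\begin{equation}\label{eq:e1}
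\|[\pi_i(f)-\pi_j(f)]V\Psi\|\leq2\eps,\qquad|\langle\Psi,\rho_i(f)\Psi\rangle-\tau(f)|\leq2\eps .
\end{equation}
Let $p_i$ be the projection onto $e_0$ in the $i$-th factor. Then $p_i\pi_i(f)V=V\rho_i(f)$, while $(1-p_i)\pi_j(f)V=0$ for $j\neq i$. Applying $1-p_i$ to the first vector in~\eqref{eq:e1} gives
\begin{equation}\label{eq:e2}
\|[\pi_i(f)V-V\rho_i(f)]\Psi\|\leq2\eps .
\end{equation}
Now take $\eps=\lambda$. Asymptotic equality follows from~\eqref{eq:e1}. Asymptotic multiplicativity follows from~\eqref{eq:e2} and the identity
\[
\rho_i(fg)-\rho_i(f)\rho_i(g)=V^*\pi_i(f)[\pi_i(g)V-V\rho_i(g)].
\]
Together with the second estimate in~\eqref{eq:e1}, it implies~\eqref{eq:gram}.
\end{proof}

\section{On the triviality of asymptotically equal morphisms}\label{sec:gap}

In this section $\Omega$ may be any unit vector. We look for a uniform version of the statement that an observable shared by all the parties is a multiple of the identity.

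\begin{Definition}
A system has \emph{gap} $\gamma\in(0,1/2]$ if, for all self-adjoint $A_i\in\cM_i$,
\begin{equation}\label{eq:gap}
\gamma\,\max_i\|[A_i-\omega(A_i)]\Omega\|\leq\max_{i,j}\|(A_i-A_j)\Omega\| .
\end{equation}
A bounded operator $X$ on $\cH$ \emph{separates} the pair $(i,j)$, $i\neq j$, if
\[
\re\langle A\Omega,XB\Omega\rangle=0\qquad\text{for all self-adjoint }A\in\cM_i,\ B\in\cM_j .
\]
\end{Definition}

\begin{Lemma}\label{lem:crit}
Suppose that each of $X_1,\dots,X_K$ separates some pair, and that for some $\kappa>0$
\[
\sum_k\re\langle\xi,X_k\xi\rangle\geq\kappa\|\xi\|^2\qquad\text{for all }\xi\perp\Omega .
\]
Then the system has gap $\gamma=\kappa/(2\sum_k\|X_k\|)$.
\end{Lemma}

\begin{proof}
Clearly $\gamma\leq1/2$. Put $\xi_i=[A_i-\omega(A_i)]\Omega$, let $\xi$ be the longest of these vectors, and let $\delta$ be the right hand side of~\eqref{eq:gap}. As $\xi_i$ is the component of $A_i\Omega$ orthogonal to $\Omega$, we have $\|\xi-\xi_i\|\leq\delta$. If $X_k$ separates $(i,j)$, then
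\[
\re\langle\xi,X_k\xi\rangle=\re\langle\xi-\xi_i,X_k\xi\rangle+\re\langle\xi_i,X_k(\xi-\xi_j)\rangle\leq2\|X_k\|\,\|\xi\|\,\delta .
\]
Summing over $k$ gives $\gamma\|\xi\|\leq\delta$.
\end{proof}

\begin{Theorem}\label{thm:gap}
Suppose that the system has gap $\gamma$.
\begin{enumerate}
\item Pairwise asymptotically equal asymptotic morphisms $\rho_{i,\lambda}:\fC\to\cM_i$, $i=1,\dots,N$, relative to $\Omega$ are trivial.
\item If $\GHZ_2$ can be extracted from $\Omega$ with error $\eps$, then $\eps\geq\gamma/\sqrt6$. In particular $\Omega$ is not embezzling.
\item If $N\geq3$ and both $\Omega$ and a unit vector $\Psi$ are cyclic for each $\cM_i$, then \textup{(i)} also holds relative to $\Psi$, and $\Psi$ is not embezzling.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (i), apply~\eqref{eq:gap} to $\rho_{i,\lambda}(f)$ with $f=f^*$.

For (ii), use the notation of the proof of Proposition~\ref{prop:asymp} with $f=(1,-1)$, and put $A_i=\rho_i(f)$. By~\eqref{eq:e1}, $\|(A_i-A_j)\Omega\|\leq2\eps$ and $|\omega(A_i)|\leq2\eps$. The vector $VA_i\Omega$ is an orthogonal projection of the unit vector $\pi_i(f)V\Omega$, so~\eqref{eq:e2} gives $\|A_i\Omega\|^2\geq1-4\eps^2$. Hence $\gamma^2(1-8\eps^2)\leq4\eps^2$, and $\gamma\leq1/2$ yields $\gamma^2\leq6\eps^2$.

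For (iii), let $A_{i,\lambda}=\rho_{i,\lambda}(f)$ with $f=f^*$. The bounded family $A_{i,\lambda}-A_{j,\lambda}$ tends to zero on $\Psi$ and commutes with a third algebra $\cM_k$. It therefore tends to zero strongly. By~\eqref{eq:gap}, $A_{i,\lambda}-\omega(A_{i,\lambda})$ tends to zero on $\Omega$, hence strongly by the same argument, hence on $\Psi$. This is triviality, and the last claim follows from Proposition~\ref{prop:asymp}.
\end{proof}

In a weakly additive net, the Reeh--Schlieder theorem shows that (iii) applies to every vector of bounded energy~\cite{Ha}.

A gap also rules out the tripartite analogue of the theorem of Summers and Werner. For $N=3$ and self-adjoint contractions $S_i,S_i'\in\cM_i$, Mermin's operator~\cite{Me} is
\[
\cB=S_1S_2S_3-S_1S_2'S_3'-S_1'S_2S_3'-S_1'S_2'S_3 .
\]
The largest expectation value allowed by quantum mechanics is $4$, and it is attained in a GHZ state.

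\begin{Corollary}\label{cor:mermin}
If a tripartite system has gap $\gamma$, then $\omega(\cB)\leq4-\gamma^2/6$.
\end{Corollary}

\begin{proof}
The expectation is affine and weakly continuous in each of the six variables. We may thus replace them, one at a time, by extreme points of the self-adjoint unit ball, that is, by self-adjoint unitaries.

Put $Z_i=\frac\ii2[S_i,S_i']$ and $T=\prod_i(S_i+\ii S_i')$, so that $\cB=\frac12(T+T^*)$. The operator $T^2$ is skew-adjoint, $T^*T=8\prod_i(1+Z_i)$ and $TT^*=8\prod_i(1-Z_i)$. This gives the known identity (see~\cite{WW})
\[
\cB^2=4(1+Z_1Z_2+Z_1Z_3+Z_2Z_3).
\]
Write $\omega(\cB)=4(1-\delta)$. From $\omega(\cB^2)\geq\omega(\cB)^2$ and $\|Z_i\|\leq1$ we get $\omega(Z_iZ_j)\geq1-8\delta$ for $i\neq j$. Hence
\[
\|(Z_i-Z_j)\Omega\|^2\leq16\delta,\qquad\|Z_1\Omega\|^2\geq1-16\delta .
\]
Moreover $\|(4-\cB)\Omega\|^2\leq32\delta$, and $Z_1$ anticommutes with $\cB$. Therefore $4\omega(Z_1)=\re\langle Z_1\Omega,(4-\cB)\Omega\rangle$, and $\omega(Z_1)^2\leq2\delta$. Now~\eqref{eq:gap} gives $\gamma^2(1-18\delta)\leq16\delta$. So $\gamma^2\leq21\delta$, which implies the claim.
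\end{proof}

\section{Observables shared across a boundary}\label{sec:boundary}

We return to the vacuum of a local net, and construct separating operators as functions of the velocity $\vP/H$. On $\Omega^\perp$ this operator is well defined and has its joint spectrum in the closed unit ball.

\begin{Definition}
Let $\vn\in\bR^{d-1}$ be a unit vector and $c>0$. We call $(\vn,c)$ an \emph{exit direction} for the pair $(i,j)$, $i\neq j$, if
\begin{equation}\label{eq:exit}
[\cM_i,\alpha_{(t,s\vn)}(\cM_j)]=0\qquad\text{whenever }|t|<cs .
\end{equation}
It is a \emph{local} exit direction if this holds for all $s$ below some $s_0>0$. The system is \emph{(locally) transversal} if for every $\vv$ with $|\vv|\leq1$ some pair has a (local) exit direction with $|\vn\cdot\vv|<c$.
\end{Definition}

By~\eqref{eq:loc}, condition~\eqref{eq:exit} holds for $\cM_i=\cA(B_i)$ when $\dist(B_i,B_j+s\vn)\geq cs$. For example, if a hyperplane separates $B_i$ from $B_j$ and $\vn$ is its normal pointing towards $B_j$, then $(\vn,1)$ is an exit direction.

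We use the following facts on the Bessel function $J_1$, see~\cite[Chs.~2, 7 and \S13.42]{Wa}. One has
\begin{equation}\label{eq:J}
\ii J_1(x)=\int_{-1}^1w(\theta)e^{\ii x\theta}\,d\theta,\qquad w(\theta):=\frac{\theta}{\pi\sqrt{1-\theta^2}},
\end{equation}
with $\int|w|=2/\pi$. The function $J_1(x)/x$ is integrable on $(0,\infty)$, and
\[
g(u):=\int_0^\infty J_1(x)e^{-\ii ux}\,\frac{dx}x=
\begin{cases}
\sqrt{1-u^2}-\ii u,&|u|\leq1,\\
-\ii\,\operatorname{sgn}(u)\big(|u|-\sqrt{u^2-1}\big),&|u|>1 .
\end{cases}
\]
Thus $g$ is uniformly continuous, $|g|\leq1$, and $\re g$ is strictly positive on $(-1,1)$ and zero elsewhere.

\begin{Lemma}\label{lem:bessel}
Suppose that~\eqref{eq:exit} holds for a given $s>0$. Let $A\in\cM_i$ and $B\in\cM_j$ be self-adjoint contractions, and let $\Phi$ be a unit vector in the domain of $H$. Then
\[
\big|\re\langle A\Phi,J_1(csH)e^{-\ii s\vn\cdot\vP}B\Phi\rangle\big|\leq(1+c)\,s\,\|H\Phi\| .
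\]
\end{Lemma}

\begin{proof}
Let $a=(cs\theta,s\vn)$ with $|\theta|<1$. The operator $A\alpha_a(B)$ is self-adjoint, so $\langle A\Phi,U(a)BU(-a)\Phi\rangle$ is real. By the spectrum condition it follows that
\[
|\im\langle A\Phi,U(a)B\Phi\rangle|\leq\|[U(-a)-1]\Phi\|\leq(1+c)\,s\,\|H\Phi\| .
\]
Integrate against the real function $w(\theta)$ and use~\eqref{eq:J}.
\end{proof}

\begin{Proposition}\label{prop:trans}
Let $(\vn,c)$ be an exit direction for $(i,j)$. Then the contraction $X$ which equals $g(\vn\cdot\vP/cH)$ on $\Omega^\perp$ and zero on $\Omega$ separates $(i,j)$. Consequently, every transversal system has a gap.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:bessel} with $\Phi=\Omega$, so that the right hand side vanishes, and integrate with respect to $ds/s$. Since $\int_0^\infty|J_1(csE)|\,ds/s$ is finite and independent of $E>0$, Fubini's theorem allows us to do this inside the spectral integral. The result is $\re\langle A\Omega,XB\Omega\rangle=0$.

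If the system is transversal, then by compactness there are finitely many exit directions $(\vn_k,c_k)$, $k=1,\dots,K$, with
\begin{equation}\label{eq:kappa}
\kappa:=\min_{|\vv|\leq1}\sum_k\re g(\vn_k\cdot\vv/c_k)>0 .
\end{equation}
Lemma~\ref{lem:crit} gives the gap $\kappa/2K$.
\end{proof}

We can now answer the question of~\cite{LSW2}. By a \emph{sector} we mean a set $\Sigma\times\bR^{d-3}$, where $\Sigma\subset\bR^2$ is an open angle with vertex at the origin, not necessarily convex.

\begin{Theorem}\label{thm:main}
Let $N\geq3$ and $\cM_i=\cA(B_i)$, with nonempty, pairwise disjoint open sets $B_i$. Assume one of the following:
\begin{enumerate}
\item $d\geq3$, and $B_1,B_2,B_3$ are convex and either are bounded or have a common boundary point;
\item $d\geq3$, and $B_1,B_2,B_3$ are sectors;
\item $B_1,B_2,B_3$ are convex, and $H\geq m>0$ on $\Omega^\perp$.
\end{enumerate}
Then the system has a gap, and the vacuum is not embezzling. In cases \textup{(i)} and \textup{(ii)} the gap depends only on the sets. More precisely, if two pairs of the sets are separated by hyperplanes meeting at an angle $\vartheta\in(0,\pi/2]$, then $\gamma=\frac14\sin\vartheta$ is a gap, and every extraction of $\GHZ_2$ from the vacuum has error at least $\frac1{10}\sin\vartheta$.
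\end{Theorem}

\begin{proof}
We begin with the last statement. The exit directions are $(\vn_1,1)$ and $(\vn_2,1)$, where $\vn_k$ are the normals. The function
\[
\sqrt{1-(\vn_1\cdot\vv)^2}+\sqrt{1-(\vn_2\cdot\vv)^2}
\]
is concave on the unit ball, so its minimum is attained on the sphere. There it equals $\sin\vartheta_1+\sin\vartheta_2$, where $\vartheta_k\in[0,\pi/2]$ is the angle between the lines $\bR\vv$ and $\bR\vn_k$. Since $\vartheta_1+\vartheta_2\geq\vartheta$, we get $\kappa\geq\sin\vartheta$. Now apply Proposition~\ref{prop:trans} and Theorem~\ref{thm:gap}(ii).

(i) Choose a separating hyperplane for each of the three pairs. We are done unless all three have the same normal $\vn$, up to sign. In that case $\vx\mapsto\vn\cdot\vx$ maps the sets onto three disjoint open intervals, so the outer two sets are separated by a slab of positive width. This excludes a common boundary point. If the sets are bounded, a hyperplane in the middle of the slab can be tilted slightly and still separates the outer two.

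(ii) Enlarging the sectors, we may assume that their closures cover $\bR^{d-1}$. If all are convex, (i) applies. Otherwise one of them, say $B_3$, has opening greater than $\pi$, and $C=\bar B_1\cup\bar B_2$ is a convex cone. Let $\ve\in\bR^2$ be the unit vector along the common side of $B_1$ and $B_2$, and let $\vn\in\bR^2$ be the unit normal to it which points towards $B_2$. Then $(\vn,1)$ is an exit direction for $(1,2)$.

The vector $\ve$ is interior to $C$, so $c=\dist(\ve,B_3)>0$. As $C+C\subset C$, we have $\dist(B_3,B_1+s\ve)\geq cs$, and $(\ve,c)$ is an exit direction for $(3,1)$. If $|\vv|\leq1$, then either $|\vn\cdot\vv|<1$, or $\vv=\pm\vn$ and $\ve\cdot\vv=0$. So the system is transversal.

(iii) By the proof of (i), we may assume that $\ell=\dist(B_i,B_j)>0$ for some pair. For self-adjoint $A\in\cM_i$, $B\in\cM_j$, the function $\langle A\Omega,e^{\ii tH}B\Omega\rangle$ is real for $|t|<\ell$. Thus $\re\langle A\Omega,\sin(tH)B\Omega\rangle=0$ for these $t$. Integrate with respect to $dt/t$ over $(\eps,\ell)$ and let $\eps\to0$. The sine integral $\Si(x)=\int_0^x\sin t\,dt/t$ is bounded, so dominated convergence shows that $\Si(\ell H)$ separates $(i,j)$. Since $\inf_{x\geq\ell m}\Si(x)>0$, Lemma~\ref{lem:crit} applies.
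\end{proof}

\begin{Remark}\label{rem:geom}
\begin{enumerate}
\item The boundaries need not be straight. Suppose that $\dist(B_i,B_j+s\vn)\geq cs$ for all $s>0$, and let $F-\mathrm{id}$ have Lipschitz constant $L<1$. Then
\[
|F(\vx)-F(\vy)-s\vn|\geq(1-L)|\vx-\vy-s\vn|-Ls ,
\]
so the images of the sets satisfy the same bound with $c-L(1+c)$ in place of $c$. Hence (i) and (ii) are stable under small Lipschitz deformations.

\item Some geometric hypothesis is needed for a gap. Take the massless free scalar field $\phi$ in $d\geq3$ and the slabs $B_j=\{j<x_1<j+1\}$. Let $f_j(\vx)=h(x_1-j)v(\vx_\perp/L)$, with real test functions $v\neq0$ and $h\in C_c^\infty(0,1)$, $\int h=1$. Up to a constant, the time zero field satisfies
\[
L^{2-d}\|\phi(f_j)\Omega\|^2=\int\frac{|\hat h(k)|^2|\hat v(\mathbf q)|^2}{\sqrt{k^2+|\mathbf q|^2/L^2}}\,dk\,d\mathbf q ,
\]
which diverges as $L\to\infty$. For $f_j-f_l$ the extra factor $|e^{\ii jk}-e^{\ii lk}|^2$ keeps the integral bounded. The cosines of the normalized Gaussian variables $\phi(f_j)/\|\phi(f_j)\Omega\|$ therefore violate~\eqref{eq:gap} for any $\gamma$.
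\end{enumerate}
\end{Remark}

\section{Arbitrary vectors and bounded regions}\label{sec:states}

Theorem~\ref{thm:gap}(iii) leaves open the possibility that some specially prepared vector is embezzling. We exclude this for bounded regions. At short distances every vector is almost translation invariant, so the previous argument still controls the high energy part of a shared observable. A phase space condition controls the rest.

Let $E(R)$ be the spectral projection of $H$ for $[0,R]$. In this section we assume the compactness condition of Haag and Swieca~\cite{HS}: the set
\[
\{E(R)A\Omega:A\in\cA(O),\ \|A\|\leq1\}
\]
is precompact for all $R$ and all bounded $O$.

\begin{Lemma}\label{lem:finite}
Let the system be locally transversal, with $\cM_1\subset\cA(O)$ for a bounded region $O$, and let $\Psi$ be a unit vector. Then there are a constant $C$ and a finite rank projection $F$ such that, for all self-adjoint contractions $A_i\in\cM_i$,
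\[
\|(1-F)A_1\Psi\|^2\leq C\max_i\|(A_i-A_1)\Psi\|+\tfrac12 .
\]
\end{Lemma}

\begin{proof}
Choose local exit directions $(\vn_k,c_k)$, $k=1,\dots,K$, satisfying~\eqref{eq:kappa}, and put $\eta=\kappa/24K$. Take a unit vector $\Phi$ in the domain of $H$ with $\|\Phi-\Psi\|\leq\eta$. Then take $r>0$ so small that, for every $k$, \eqref{eq:exit} holds for $s<r$ and $r(1+c_k)\|H\Phi\|\leq\eta$. Define by functional calculus
\[
X_k:=\int_0^r\Big(1-\frac sr\Big)J_1(c_ksH)\,e^{-\ii s\vn_k\cdot\vP}\,\frac{ds}s .
\]
The function $\max\{1-|s|/r,0\}$ equals $\int e^{\ii sq}d\nu(q)$ for a probability measure $\nu$, given by the Fej\'er kernel. Hence $X_k\Omega=0$, and on $\Omega^\perp$
\[
X_k=\int g\Big(\frac{\vn_k\cdot\vP-q}{c_kH}\Big)\,d\nu(q).
\]
So $\|X_k\|\leq1$ and $\re X_k\geq0$. By the uniform continuity of $g$ and~\eqref{eq:kappa}, there is an $R$ with
\[
\sum_k\re X_k\geq\frac\kappa2\,[1-E(R)] .
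\]

Let $(i,j)$ be the pair belonging to $(\vn_k,c_k)$. Lemma~\ref{lem:bessel} gives $|\re\langle A_i\Phi,X_kA_j\Phi\rangle|\leq\eta$. Put $\zeta=A_1\Psi$ and $\delta=\max_l\|(A_l-A_1)\Psi\|$. Replacing first $\Phi$ by $\Psi$, and then $A_i\Psi$ and $A_j\Psi$ by $\zeta$, we get $\re\langle\zeta,X_k\zeta\rangle\leq3\eta+2\delta$. Therefore
\begin{equation}\label{eq:high}
\|[1-E(R)]\zeta\|^2\leq\frac{4K}\kappa\,\delta+\frac14 .
\end{equation}

Finally, $\Psi$ is a limit of vectors $B\Omega$ with $B$ localized in a bounded region. For each such $B$, the vectors $E(R)A_1B\Omega$ form a precompact set as $A_1$ varies. So the same is true of the vectors $E(R)\zeta$. Choose a finite rank projection $F\leq E(R)$ with $\|[E(R)-F]\zeta\|\leq1/2$ for all of them, and combine this with~\eqref{eq:high}.
\end{proof}

\begin{Theorem}\label{thm:states}
Under the assumptions of Lemma~\ref{lem:finite}, for every unit vector $\Psi$ there is an $n$ such that $\GHZ_n$ cannot be extracted from $\Psi$ with arbitrarily small error. Hence no vector in $\cH$ is embezzling. This applies, in every dimension $d\geq2$, to $\cM_i=\cA(B_i)$ whenever $B_1,B_2,B_3$ are convex and $B_1$ is bounded.
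\end{Theorem}

\begin{proof}
Take $F$ from the lemma, an integer $p>2\operatorname{rank}F$, and $n=2^p$. There are functions $f_1,\dots,f_p\in\bC^n$ with values $\pm1$ which are orthonormal for $\tau$. If $\GHZ_n$ could be extracted with arbitrarily small error, Proposition~\ref{prop:asymp} would give asymptotically orthonormal vectors $\zeta_{l,\lambda}=\rho_{1,\lambda}(f_l)\Psi$. Asymptotic orthonormality and the lemma would then imply, respectively,
\[
\limsup_{\lambda\to0}\sum_l\|F\zeta_{l,\lambda}\|^2\leq\operatorname{rank}F,\qquad
\liminf_{\lambda\to0}\sum_l\|F\zeta_{l,\lambda}\|^2\geq\frac p2 ,
\]
a contradiction.

For three convex sets, the proof of Theorem~\ref{thm:main}(i) shows that either two pairs are separated by non-parallel hyperplanes, or two of the sets are at positive distance. In the first case the system is transversal. In the second, $(\vn,2)$ is a local exit direction for any $\vn$, so it is locally transversal.
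\end{proof}

\section{Free fields and arbitrary regions}\label{sec:free}

For free fields, separating operators can be built on the one-particle space $\fh$, and convexity is no longer needed. It is enough to separate pairs among three of the parties.

For a bounded operator $X$ on $\fh$, let $\hat X$ be the operator on the Bose or Fermi Fock space which vanishes on $\Omega$ and equals $n^{-1}d\Gamma(X)$ on the $n$-particle space. Then $\|\hat X\|\leq\|X\|$, and $\hat1$ is the projection onto $\Omega^\perp$. For $n$-particle vectors, regarded as elements of $\fh^{\otimes n}$,
\begin{equation}\label{eq:hat}
\langle\xi,\hat X\eta\rangle=\langle\xi,(X\otimes1\otimes\dots\otimes1)\eta\rangle .
\end{equation}
For a real subspace $K\subset\fh$, we denote by $K^{(n)}\subset\fh^{\otimes n}$ the closed real span of the products of $n$ vectors of $K$. For a bounded real linear operator $Y$ on $\fh$, we denote its complex linear part by $Y^c:=\frac12(Y-\ii Y\ii)$. Inner products are linear in the second argument.

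We begin with fermions, with fields $\psi(f)=a(f)+a^*(f)$, $f\in\fh$. In accordance with the parity superselection rule, the parties use even operators.

\begin{Theorem}\label{thm:fermi}
Let $K_1,K_2,K_3\subset\fh$ be closed real subspaces, mutually orthogonal for $\re\langle\cdot,\cdot\rangle$, and let $\cM_k$ be generated by the even polynomials in $\psi(f)$, $f\in K_k$. Then the system has gap $1/6$ in the Fock vacuum. In particular the vacuum of a free Dirac field, of any mass and in any dimension, is not embezzling for any three disjoint measurable subsets of space.
\end{Theorem}

\begin{proof}
Enlarging $K_3$, we may assume that the real orthogonal projections $\chi_k$ onto $K_k$ add up to $1$. Put $X_k=\chi_k^c$. Then $\|X_k\|\leq1$ and $\sum_kX_k=1$. Let $\{i,j,k\}=\{1,2,3\}$, $f\in K_i$ and $h\in K_j$. The number $\langle f,h\rangle$ is purely imaginary. On the other hand $\langle f,X_kh\rangle$ is real, because
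\[
2\re\langle f,\ii X_kh\rangle=\re\langle f,\ii\chi_kh\rangle+\re\langle\chi_kf,\ii h\rangle=0 .
\]
Consequently $\langle\xi,(X_k\otimes1\otimes\dots\otimes1)\eta\rangle\in\ii^{\,n-1}\bR$ for $\xi\in K_i^{(n)}$ and $\eta\in K_j^{(n)}$. This is purely imaginary when $n$ is even.

For even $n$ and $f_1,\dots,f_n\in K_i$, the Wick product $\ii^{\,n/2}\!:\!\psi(f_1)\cdots\psi(f_n)\!:$ is self-adjoint. By Wick's theorem, these operators span the self-adjoint even polynomials over $\bR$. By Kaplansky's theorem, for every self-adjoint $A\in\cM_i$ the $n$-particle component of $A\Omega$ therefore lies in $\ii^{\,n/2}K_i^{(n)}$ for even $n$, and vanishes for odd $n$. The same holds for $\cM_j$, and the phases cancel in~\eqref{eq:hat}. So $\hat X_k$ separates $(i,j)$, and Lemma~\ref{lem:crit} applies with $\kappa=1$.

For the Dirac field, $\re\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ product of Cauchy data. Disjoint sets thus give orthogonal subspaces.
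\end{proof}

No dynamics was used, so the theorem also covers every pure quasi-free state of lattice fermions, including the critical ones of~\cite{LSW1}.

For the free scalar field of mass $m>0$, we identify $\fh$, as a real space with an equivalent norm, with the Cauchy data $H^{-1/2}\oplus H^{1/2}$ on $\bR^{d-1}$. The symplectic form $\sigma=\im\langle\cdot,\cdot\rangle$ is a multiple of $\int(fh'-hf')$ on data $(f,h)$, $(f',h')$. Let $K_k$ be the closure of the smooth data with compact support in $B_k$, and let $\cM_k\supset\cA(B_k)$ be generated by the Weyl operators $e^{\ii\phi(\xi)}$, $\xi\in K_k$. Put
\[
D(\vx):=\Big(\sum_{k=1}^3\dist(\vx,B_k)^2\Big)^{1/2}.
\]

\begin{Theorem}\label{thm:bose}
Let $B_1,B_2,B_3$ be nonempty, pairwise disjoint open sets such that
\begin{equation}\label{eq:hardy}
\int\frac{|f|^2}{D}\,d\vx\leq C\|f\|_{H^{1/2}}^2,\qquad f\in H^{1/2}.
\end{equation}
Then the system has a gap in the vacuum of the massive free scalar field, which is therefore not embezzling. Condition~\eqref{eq:hardy} holds whenever each $B_k$ is the interior of a finite union of convex polyhedra.
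\end{Theorem}

\begin{proof}
Let $\chi_k=\dist(\cdot,B_k)/D$, so that $\sum_k\chi_k^2=1$ almost everywhere. By Lemma~\ref{lem:mult}, multiplication of the Cauchy data by $\chi_k$ is a bounded real linear operator on $\fh$, and it is symmetric for $\sigma$. It annihilates $K_k$, so its range lies in the symplectic complement $K_k'$. It also preserves each $K_l$, because $\chi_k$ is locally Lipschitz in $B_l$.

Let $P_l$ be the real orthogonal projection onto $K_l$. With indices modulo $3$, we have
\[
1=\sum_k\big[\chi_k(1-P_{k+1})\chi_k+\chi_kP_{k+1}\chi_k\big].
\]
The first term in the bracket annihilates $K_{k+1}$ and has range in $K_k'$. The second annihilates $K_k$ and has range in $K_{k+1}\subset K_{k+2}'$. Thus $1$ is a sum of six operators $Y$, each of which satisfies $YK_j=0$ and $Y\fh\subset K_i'$ for some $i\neq j$. For $\xi\in K_i$ and $\eta\in K_j$ we get
\[
2\re\langle\xi,Y^c\eta\rangle=2\sigma(\xi,\ii Y^c\eta)=\sigma(\xi,\ii Y\eta)+\sigma(\xi,Y\ii\eta)=0,
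\]
while $\langle\xi,\eta\rangle$ is real. Hence all matrix elements of $Y^c\otimes1\otimes\dots\otimes1$ between $K_i^{(n)}$ and $K_j^{(n)}$ are purely imaginary.

The $n$-particle components of $\cos\phi(\xi)\Omega$ and $\sin\phi(\xi)\Omega$ are real multiples of $\xi^{\otimes n}$. By Kaplansky's theorem, the $n$-particle component of $A\Omega$ lies in $K_i^{(n)}$ for every self-adjoint $A\in\cM_i$. So $\widehat{Y^c}$ separates $(i,j)$ by~\eqref{eq:hat}. The six operators $Y^c$ add up to $1$, and Lemma~\ref{lem:crit} applies. The last statement is Lemma~\ref{lem:poly}.
\end{proof}

\section{Summary and outlook}

A protocol that embezzles a GHZ state provides all parties with asymptotically equal asymptotic morphisms, in the sense of Conti and Morsella. We showed that locality and positivity of the energy force such morphisms to be trivial in the configurations of Theorem~\ref{thm:main}, which include any division of space into three or more sectors. The vacuum is therefore not a multipartite embezzling state, and neither the embezzlement theorem of~\cite{LSWW} nor the maximal Bell violation of~\cite{SW} extends to three parties. The bounds are the same for free and interacting theories. For free fermions no choice of regions, however irregular, changes the conclusion.

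Some cases are not settled. For interacting theories we need transversality, which is a global condition on the regions. Our results do not cover, for instance, two adjacent cubes together with the exterior of their union, although Theorem~\ref{thm:bose} does so for the free scalar field. For massless fields in parallel slabs there need not be a gap, by Remark~\ref{rem:geom}(ii), and a different obstruction would be required. Finally, it would be interesting to determine exactly which multipartite states can be embezzled from a given vacuum, and in particular whether the W state is among them.

\appendix

\section{Appendix: Multipliers on the space of Cauchy data}

We prove the two facts about Sobolev spaces used in Theorem~\ref{thm:bose}.

\begin{Lemma}\label{lem:mult}
If~\eqref{eq:hardy} holds, multiplication by $\chi_k$ is bounded on $H^{1/2}$ and, by transposition, on $H^{-1/2}$.
\end{Lemma}

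\begin{proof}
By~\eqref{eq:hardy}, $D>0$ almost everywhere. The vector $(\chi_1,\chi_2,\chi_3)$ is the normalization of a $\sqrt3$-Lipschitz vector function of length $D$, so
\[
|\chi_k(\vx)-\chi_k(\vy)|\leq\min\{1,2\sqrt3\,|\vx-\vy|/D(\vy)\}.
\]
It follows that $\int|\chi_k(\vx)-\chi_k(\vy)|^2|\vx-\vy|^{-d}d\vx\leq C'/D(\vy)$. The square of the $H^{1/2}$ norm is equivalent to $\|f\|_2^2+[f]^2$, where
\[
[f]^2=\iint\frac{|f(\vx)-f(\vy)|^2}{|\vx-\vy|^{d}}\,d\vx\,d\vy .
\]
Since $[\chi_kf]^2\leq2[f]^2+2C'\int|f|^2/D$, the claim follows from~\eqref{eq:hardy}.
\end{proof}

\begin{Lemma}\label{lem:poly}
Condition~\eqref{eq:hardy} holds if each $B_k$ is the interior of a finite union of convex polyhedra.
\end{Lemma}

\begin{proof}
We may take the polyhedra closed and with nonempty interior. Then $1/D$ is bounded by a finite sum of functions $1/\max_k\dist(\cdot,\Pi_k)$, where $\Pi_1,\Pi_2,\Pi_3$ are convex polyhedra with disjoint interiors. If $\bigcap_k\Pi_k$ is empty, such a function is bounded, by Farkas' lemma.

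Otherwise, choose a separating hyperplane for each of the three pairs. Each of them contains $\bigcap_k\Pi_k$, and they cannot all coincide. So the intersection lies in an affine subspace $T$ of codimension two. Hoffman's theorem~\cite{Ho} states that the distance to the solution set of a consistent system of linear inequalities is at most a constant times the largest violation. It gives
\[
\dist(\vx,T)\leq C\max_k\dist(\vx,\Pi_k).
\]
It remains to apply the inequality $|\vx|^{-1}\leq C\sqrt{-\Delta}$ on $L^2(\bR^2)$~\cite{He} in the two variables normal to $T$.
\end{proof}

\end{document}
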